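# Stability of Lie groupoid C\*-algebras by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debord and Skandalis proved that the C\*-algebra of a Lie groupoid with no zero-dimensional orbit is stable, and that the same holds for singular foliations. We give a short common proof of both theorems. It uses one integration by parts and a finite partition of unity. The general stability criterion that we need is also proved in full.

## 1. Introduction

A C\*-algebra $A$ is *stable* if $A\cong A\otimes\mathcal K$, where $\mathcal K$ is the algebra of compact operators on $\ell^2(\mathbb N)$. We prove the following two theorems of Debord and Skandalis [DS].

**Theorem A.** *Let $G$ be a Lie groupoid whose unit space $M$ is σ-compact. If the anchor is nonzero at every point of $M$, then $C^*(G)$ is stable.*

**Theorem B.** *Let $\mathcal F$ be a singular foliation, in the sense of [AS1], on a σ-compact manifold $M$. If no leaf is a single point, then $C^*(M,\mathcal F)$ is stable.*

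In Theorem A, $G$ need not be Hausdorff, second countable or source-connected. In Theorem B, σ-compactness is assumed tacitly in [DS]. The algebras are the full ones. The reduced algebras are quotients of them, so they are stable too.

### Previous proofs

Hilsum and Skandalis [HS] treated regular foliations using Kasparov's stabilisation theorem. Benameur [B] gave a geometric proof of that case using triangulations.

The only proof I know in full generality is that of [DS], which extends the method of [HS]. It has four stages.

1. Cover $M$ by flow boxes. Inside them, construct inductively a locally finite family of specially shaped open sets $V_j$, with disjoint closures, whose union meets every orbit.
2. Show that the characteristic functions of the $V_j$, although discontinuous, are multipliers.
3. Use Hilbert modules attached to transversals to show that the sum of these projections defines a full and stable module.
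4. Apply Kasparov's theorem.

For Theorem B, [DS] also constructs morphisms between the holonomy groupoids and between the C\*-algebras of singular foliations. The latter rely on the disintegration of representations.

### What is new

The theorems are not new. The contribution is a proof that needs none of the constructions just listed.

Let $X$ be the anchor of a section of the algebroid, or an element of $\mathcal F$. For smooth compactly supported $a,b$, integration by parts gives
$$\|a\,(X\phi)\,b\|\le C_{a,b}\|\phi\|_\infty\qquad(\phi\in C_c^\infty(M)).$$
Proposition 2 shows that this inequality suffices for stability. The reason is the Riemann–Lebesgue lemma. Where $Xf\neq0$, replacing $b$ by $e^{itf}b$ leaves $b^*b$ unchanged, but for large $t$ makes it almost orthogonal to any given element. The pieces of a partition of unity can therefore be separated in frequency, and there is no need to make their supports disjoint.

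Two ideas come from elsewhere. Lemma 1 is a form of the stability criterion of Hjelmborg and Rørdam [HR]. Hirshberg, Szabó, Winter and Wu [HSWW, §6] verified that criterion for crossed products by flows of finite Rokhlin dimension, using finite families of approximate eigenvectors; see [CFW, §8] for other groups. Our oscillating functions play a similar role, but require no global group action and no freeness.

We do not use any result of these papers. The proof uses only the construction of the algebras, Baire's theorem, and elementary facts about C\*-algebras and Hilbert modules [L].

## 2. A stability criterion

For a C\*-algebra $A$, let $P(A)$ be the set of $p\in A_+$ with the following property: for every $a\in A$ and $\varepsilon>0$ there is $x\in A$ such that
$$\|x^*x-p\|<\varepsilon\quad\text{and}\quad\|ax\|<\varepsilon. \tag{1}$$
Recall that $A$ is σ-unital if and only if $\overline{hA}=A$ for some $h\in A_+$.

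**Lemma 1.** *If $A$ is σ-unital and $P(A)=A_+$, then $A$ is stable.*

*Proof.* Fix $h$ as above. Let $H=\ell^2(A)$ be the standard Hilbert module, with $\langle\xi,\eta\rangle=\sum_j\xi_j^*\eta_j$ and $|\xi|=\langle\xi,\xi\rangle^{1/2}$. Write $\delta_ja$ for the vector with $a$ in position $j$ and zeros elsewhere. For $j,k\ge1$, consider the open sets
$$O_{j,k}=\{\xi\in H:\ \|\xi a-\delta_jh\|<1/k\text{ for some }a\in A\},$$
$$O'_k=\{\xi\in H:\ \|\langle\xi,\eta\rangle-h\|<1/k\text{ for some }\eta\in H\}.$$

*Each $O_{j,k}$ is dense.* Let $\xi\in H$ and $t>0$. Take $\varepsilon\in(0,1)$ with $\varepsilon/t+\varepsilon<1/k$. By (1) with $a=|\xi|$, there is $x$ with $\|x^*x-h\|<\varepsilon$ and $\|\xi x\|=\||\xi|x\|<\varepsilon$. Then $\xi'=\xi+t\,\delta_jx^*$ satisfies
$$\|\xi'(x/t)-\delta_jh\|\le\|\xi x\|/t+\|x^*x-h\|<1/k.$$
So $\xi'\in O_{j,k}$. Moreover $\|\xi'-\xi\|\le t(\|h\|+1)^{1/2}$, which is as small as we like.

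*Each $O'_k$ is dense.* If $\xi$ is finitely supported, choose $j$ with $\xi_j=0$. For every $t>0$ we have
$$\langle\xi+t\,\delta_jh^{1/2},\ t^{-1}\delta_jh^{1/2}\rangle=h,$$
so $\xi+t\,\delta_jh^{1/2}\in O'_k$.

By Baire's theorem, some $\xi$ lies in all these sets. The closed submodule $\overline{\xi A}$ contains every $\delta_jh$, so it equals $H$. Hence
$$h\in\overline{\langle\xi,H\rangle}=\overline{\langle\xi,\xi\rangle A}\subset\overline{|\xi|A},$$
and so $\overline{|\xi|A}=A$. The map $|\xi|a\mapsto\xi a$ preserves inner products and has dense domain and dense range. It therefore extends to an isomorphism of Hilbert modules $A\cong H$. Taking compact operators gives $A\cong\mathcal K(A)\cong\mathcal K(H)\cong A\otimes\mathcal K$. ∎

The polar decomposition in the last step is the device used by Mingo and Phillips [MP].

## 3. Oscillation implies stability

Let $M$ be a manifold. Suppose that $C_0(M)$ acts on $A$ through a nondegenerate \*-homomorphism into the multiplier algebra of $A$, and fix a dense subspace $\mathcal D\subset A$. Call a smooth real vector field $X$ on $M$ *tame* if for all $a,b\in\mathcal D$ there is a constant $C$ such that
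$$\|a\,(X\phi)\,b\|\le C\|\phi\|_\infty\quad\text{for all }\phi\in C_c^\infty(M). \tag{2}$$

**Proposition 2.** *Suppose that $A$ is σ-unital and that at each point of $M$ some tame vector field is nonzero. Then $A$ is stable.*

*Proof.* By Lemma 1 it suffices to show that $P(A)=A_+$.

*Step 1: local pieces belong to $P(A)$.* Call an open set $O\subset M$ *good* if there are a tame $X$ and a real $f\in C^\infty(M)$ such that $Xf$ has no zero in $O$. By hypothesis, the good sets cover $M$.

Let $O$ be good, let $\chi\in C_c^\infty(O)$ be real, and put $g=\chi/(Xf)\in C_c^\infty(O)$. Then
$$it\,\chi e^{itf}=X(ge^{itf})-(Xg)e^{itf}.$$
By (2), $\|a\,\chi e^{itf}\,b\|=O(1/t)$ as $t\to\infty$, for $a,b\in\mathcal D$. The multipliers $\chi e^{itf}$ are uniformly bounded, so $\|a\,\chi e^{itf}\,b\|\to0$ for all $a,b\in A$.

Thus, for any $b\in A$, the elements $x_t=\chi e^{itf}b$ satisfy
$$x_t^*x_t=b^*\chi^2b,\qquad ax_t\to0\quad\text{for all }a\in A.$$
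Hence $b^*\chi^2b\in P(A)$.

*Step 2: $P(A)$ is closed under addition.* Let $p,q\in P(A)$, $a\in A$ and $\varepsilon>0$. Choose $x$ as in (1). Then choose $y$ with
$$\|y^*y-q\|<\varepsilon,\qquad\|(a^*a+xx^*)^{1/2}y\|<\varepsilon.$$
The second inequality gives $\|ay\|<\varepsilon$ and $\|x^*y\|<\varepsilon$. Therefore
$$\|(x+y)^*(x+y)-(p+q)\|<4\varepsilon,\qquad\|a(x+y)\|<2\varepsilon.$$

*Step 3: partition of unity.* Let $b=\psi c$ with $\psi\in C_c(M)$ and $c\in A$. Choose finitely many real $\chi_j\in C_c^\infty(M)$, each supported in a good set, with $\sum_j\chi_j^2=1$ on $\operatorname{supp}\psi$. By Steps 1 and 2,
$$b^*b=\sum_jb^*\chi_j^2b\in P(A).$$
Such elements $b$ are dense in $A$ by nondegeneracy, and $P(A)$ is norm closed by its definition. So $P(A)=A_+$. ∎

## 4. Proof of Theorem A

### Conventions

We use the standard construction of $A=C^*(G)$; see [R], and [KS] for the non-Hausdorff case. As usual, $M$ and the source fibres $G_m=s^{-1}(m)$ are Hausdorff. Fix a smooth right Haar system $(\lambda_m)$ on these fibres.

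Let $\mathcal D$ be the span of the smooth functions compactly supported in a chart of $G$, extended by zero. It is a dense \*-subalgebra of $A$, with
$$a^*(\gamma)=\overline{a(\gamma^{-1})},\qquad (a^*b)(\gamma)=\int_{G_{r(\gamma)}}\overline{a(\eta)}\,b(\eta\gamma)\,d\lambda_{r(\gamma)}(\eta).$$
The C\*-norm is at most $\|a\|_I=\sup_m\max\left(\int|a|\,d\lambda_m,\int|a^*|\,d\lambda_m\right)$. The algebra $C_0(M)$ acts nondegenerately by multipliers, through $(\phi b)(\gamma)=\phi(r(\gamma))b(\gamma)$.

If $G$ is second countable, then $A$ is separable and hence σ-unital. It remains σ-unital when only $M$ is assumed σ-compact, by the usual approximate unit argument, which is written out in the Appendix.

### The proof

A section of the Lie algebroid is a right-invariant vector field $Y$ on $G$ tangent to the source fibres. Its anchor $X$ satisfies $Y(\phi\circ r)=(X\phi)\circ r$. We show that $X$ is tame.

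Let $\operatorname{div}Y$ be the fibrewise divergence of $Y$ with respect to $\lambda$. It is a smooth real function on $G$, and
$$\int_{G_m}\big(YF+(\operatorname{div}Y)F\big)\,d\lambda_m=0\qquad(F\in C_c^\infty(G_m)).$$
Given $a,b\in\mathcal D$, $\phi\in C_c^\infty(M)$ and $\gamma\in G$, apply this with $m=r(\gamma)$ and
$$F(\eta)=\overline{a(\eta)}\,\phi(r(\eta))\,b(\eta\gamma).$$
The Leibniz rule and the right invariance of $Y$ give
$$a^*(X\phi)\,b=-a_1^*\,\phi\,b-a^*\,\phi\,b_1,$$
where $a_1=Ya+(\operatorname{div}Y)a$ and $b_1=Yb$. These two elements belong to $\mathcal D$ and do not depend on $\phi$. Hence
$$\|a^*(X\phi)\,b\|\le\big(\|a_1\|\|b\|+\|a\|\|b_1\|\big)\|\phi\|_\infty.$$

Since $\mathcal D^*=\mathcal D$, the field $X$ is tame. By hypothesis, at each point of $M$ some such $X$ is nonzero. Proposition 2 proves Theorem A. ∎

## 5. Proof of Theorem B

### Conventions

A singular foliation $\mathcal F$ is a locally finitely generated module of compactly supported vector fields on $M$ that is closed under brackets. Its leaves are the orbits of the group generated by the flows of its elements.

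A *bi-submersion* is a manifold $U$ with submersions $r,s:U\to M$ such that
$$r^{-1}\mathcal F=s^{-1}\mathcal F=C_c^\infty(U;\ker dr)+C_c^\infty(U;\ker ds). \tag{3}$$
Here $s^{-1}\mathcal F$ is spanned by the fields $\rho\widetilde X$, where $\rho\in C_c^\infty(U)$ and $\widetilde X$ is a lift along $s$ of an element of $\mathcal F$. The module $r^{-1}\mathcal F$ is defined in the same way. The composite of two bi-submersions is
$$U\circ V=\{(u,v)\in U\times V:s(u)=r(v)\},$$
with $r(u,v)=r(u)$ and $s(u,v)=s(v)$.

Let $\Omega^{1/2}U$ be the bundle of half-densities on $\ker dr\oplus\ker ds$. The algebra $A=C^*(M,\mathcal F)$ is constructed in [AS1, §§4.3–4.5]; see also [AS2, §2.1]. For each bi-submersion $U$ adapted to the path holonomy atlas, the construction provides a linear map
$$\Theta_U:C_c^\infty(U;\Omega^{1/2}U)\to A.$$
These bi-submersions are closed under composition, and the ranges of the $\Theta_U$ span a dense subalgebra $\mathcal D$. We use the following features of the construction.

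- **(a)** $\Theta_U(\alpha)\Theta_V(\beta)=\Theta_{U\circ V}(\alpha\otimes\beta)$. The algebra $C_0(M)$ acts nondegenerately by multipliers, with $\phi\,\Theta_V(\beta)=\Theta_V((\phi\circ r)\beta)$ for smooth $\phi$.
- **(b)** $\Theta_U$ is invariant under diffeomorphisms of $U$ that preserve $r$ and $s$. This is a special case of the defining relation $\Theta_U=\Theta_V\circ p_!$ for submersive morphisms $p:U\to V$ of bi-submersions.
- **(c)** $\Theta_U$ is bounded for the supremum norm on sections supported in any fixed compact set. This follows from the $L^1$-estimate used to define the C\*-norm.

Since $M$ is σ-compact, the atlas can be taken to consist of countably many second countable bi-submersions. By (c), $A$ is then separable.

### The proof

No leaf is a point, so at each point of $M$ some $X\in\mathcal F$ is nonzero. By Proposition 2, it suffices to show that every $X\in\mathcal F$ is tame.

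By linearity we may take $a=\Theta_U(\alpha)$ and $b=\Theta_V(\beta)$ in (2). Put $W=U\circ V$, $\omega=\alpha\otimes\beta$ and $q(u,v)=s(u)=r(v)$. By (a),
$$a\,(X\phi)\,b=\Theta_W\big(((X\phi)\circ q)\,\omega\big).$$

Choose real $\rho\in C_c^\infty(U)$ and $\rho'\in C_c^\infty(V)$ equal to $1$ on the supports of $\alpha$ and $\beta$ respectively. Lift $X$ to $U$ along $s$, multiply by $\rho$, decompose the result by (3), and discard the summand in $\ker ds$. This gives a compactly supported field $Y$ on $U$ with
$$dr(Y)=0,\qquad ds(Y)=\rho\cdot(X\circ s).$$
In the same way, there is a compactly supported field $Y'$ on $V$ with
$$ds(Y')=0,\qquad dr(Y')=\rho'\cdot(X\circ r).$$
For $(u,v)\in W$, set
$$Z(u,v)=\big(\rho'(v)Y(u),\ \rho(u)Y'(v)\big).$$
The two components project, under $ds$ and $dr$ respectively, to the same vector $\rho(u)\rho'(v)X(q(u,v))$. So $Z$ is a compactly supported vector field tangent to $W$, and $dq(Z)=X\circ q$ on $\operatorname{supp}\omega$.

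Also $dr(Z)=ds(Z)=0$. The flow $\Phi_t$ of $Z$ therefore preserves $r$ and $s$, and so acts on sections of $\Omega^{1/2}W$. By (b), $\Theta_W(\Phi_t^*\sigma)=\Theta_W(\sigma)$ for every $\sigma\in C_c^\infty(W;\Omega^{1/2}W)$. By (c) we may differentiate at $t=0$. This gives
$$\Theta_W(L_Z\sigma)=0,$$
where $L_Z$ is the Lie derivative. Take $\sigma=(\phi\circ q)\omega$. The Leibniz rule yields
$$a\,(X\phi)\,b=-\Theta_W\big((\phi\circ q)\,L_Z\omega\big).$$
By (c), the right side has norm at most $C\|\phi\|_\infty$, with $C$ independent of $\phi$. So $X$ is tame, and Theorem B follows. ∎

## Appendix. σ-unitality without second countability

Let $G$ be a Lie groupoid with σ-compact unit space $M$, and let $A=C^*(G)$. Cover $M$ by countably many charts $N_i\cong B_i\times\mathbb R^d$ of $G$, with $B_i\subset M$ open, in which $s(m,v)=m$ and $(m,0)$ is the unit at $m$. The closed span $E\subset A$ of the spaces $C_c^\infty(N_i)$ is separable.

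Let $b$ be smooth and compactly supported in a chart, with $r(\operatorname{supp}b)\subset B_i$ for some $i$. Such functions span $\mathcal D$. On $N_i$ write $d\lambda_m=w(m,v)\,dv$. Choose real functions $\psi\in C_c^\infty(B_i)$ and $\theta\in C_c^\infty(\mathbb R^d)$ with $\psi=1$ on $r(\operatorname{supp}b)$ and $\int\theta=1$. Define $e_n\in E$ by $e_n(m,v)=\psi(m)\,n^d\theta(nv)/w(m,v)$. Then
$$(e_n^*b)(\gamma)=\psi(r(\gamma))\int\theta(v)\,b\big((r(\gamma),v/n)\cdot\gamma\big)\,dv.$$
For large $n$ these functions are supported in a fixed compact subset of the chart of $b$, and they converge uniformly to $b$. So they converge to $b$ in $\|\cdot\|_I$. Thus $E^*A$ has dense span in $A$.

Let $(c_k)$ be a dense sequence in the unit ball of $E$, and put $h=\sum_k2^{-k}c_k^*c_k$. Since $c_k^*c_k\le2^kh$, each $c_k^*$ lies in $\overline{hA}$. Hence $\overline{hA}=A$. ∎

## References

- **[AS1]** I. Androulidakis and G. Skandalis, *The holonomy groupoid of a singular foliation*, J. Reine Angew. Math. 626 (2009), 1–37.
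- **[AS2]** I. Androulidakis and G. Skandalis, *Pseudodifferential calculus on a singular foliation*, J. Noncommut. Geom. 5 (2011), 125–152.
- **[B]** M.-T. Benameur, *Triangulations and the stability theorem for foliations*, Pacific J. Math. 179 (1997), no. 2.
- **[CFW]** X. Cao, X. Fang and J. Wu, *Rokhlin dimension for actions of residually compact groups*, arXiv:2601.15694.
- **[DS]** C. Debord and G. Skandalis, *Stability of Lie groupoid C\*-algebras*, J. Geom. Phys. 105 (2016); arXiv:1503.03263.
- **[HR]** J. Hjelmborg and M. Rørdam, *On stability of C\*-algebras*, J. Funct. Anal. 155 (1998), 153–170.
- **[HS]** M. Hilsum and G. Skandalis, *Stabilité des C\*-algèbres de feuilletages*, Ann. Inst. Fourier 33 (1983), no. 3, 201–208.
- **[HSWW]** I. Hirshberg, G. Szabó, W. Winter and J. Wu, *Rokhlin dimension for flows*, Comm. Math. Phys. 353 (2017); arXiv:1607.02222.
- **[KS]** M. Khoshkam and G. Skandalis, *Regular representation of groupoid C\*-algebras and applications to inverse semigroups*, J. Reine Angew. Math. 546 (2002), 47–72.
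- **[L]** E. C. Lance, *Hilbert C\*-modules*, London Math. Soc. Lecture Note Series 210, Cambridge University Press, 1995.
- **[MP]** J. A. Mingo and W. J. Phillips, *Equivariant triviality theorems for Hilbert C\*-modules*, Proc. Amer. Math. Soc. 91 (1984), 225–230.
- **[R]** J. Renault, *A groupoid approach to C\*-algebras*, Lecture Notes in Math. 793, Springer, 1980.
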